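\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbf E}
\def\sE{\mathsf E}
\def\tE{\widetilde{\mathsf E}}
\def\se{\mathsf e}
\def\ve{\varepsilon}
\def\om{\omega}
\def\cM{\mathcal M}
\def\cR{\mathcal R}
\def\cB{\mathcal B}
\def\cG{\mathcal G}
\def\cZ{\mathcal Z}
\def\ind{\mathbf 1}
\def\ol{\overline}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\title{Perturbation of a hyperbolic equilibrium point:\\
decoupled Burgers equations up to the fluctuation scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study one-dimensional lattice systems with finitely many spin values,
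several conservation laws and product stationary measures. A strictly
hyperbolic equilibrium on $n$ sites is perturbed by $n^{-\beta}$ and
observed at times of order $n^{1+\beta}$. For two conservation laws
Valk\'o proved that the perturbation follows decoupled Burgers equations if
$\beta<\frac15$ and the spectral gap is of diffusive order. We remove the
bound on the gap and obtain $\beta<\frac13$. For models of exchange type we
obtain the whole conjectured range $\beta<\frac12$, which is optimal. These
include every two-component model with three spin values, and the
generalized exclusion processes. The new tool is a corrector built from the
maximum of a random walk with exponential steps. Both results give explicit
bounds on the relative entropy and hold while the solutions are smooth.
\end{abstract}

\section{Introduction}

Hydrodynamic limits for small perturbations of an equilibrium go back to
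\cite{EMY}, which treats asymmetric exclusion in dimension at least three.
In one dimension one perturbs the constant densities on a ring of $n$ sites
by $n^{-\beta}$, waits for a time $n^{1+\beta}$, and expects to see the
inviscid Burgers equation. For $\beta\ge\frac12$ the perturbation is no
larger than the equilibrium fluctuations, so the natural range is
$0<\beta<\frac12$.

Sepp\"al\"ainen \cite{Sep} covered this range for Hammersley's process, also
after shocks appear. T\'oth and Valk\'o \cite{TV1} treated a wide class of
systems with one conservation law by Yau's relative entropy method
\cite{Yau}, for $\beta<\frac15$ and smooth solutions. Valk\'o \cite{V}
extended this to two conservation laws, where one finds two decoupled
Burgers equations. His theorem holds for $\beta<\frac15$ and assumes a
diffusive bound on the spectral gap. He remarks that a logarithmic Sobolev
bound would give $\beta<\frac13$, and records the conjecture, made for one
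conservation law, that $\beta<\frac12$ suffices. Later Xu and Zhao \cite{XZ}
reached $\beta<\frac13$ for the generalized exclusion process, which has one
conservation law, and $\beta<\frac15$ for an oscillator chain with two. For
coupled conservation laws we know of no unconditional result beyond
$\frac15$, and of no result beyond $\frac13$.

We prove two statements. First, Valk\'o's theorem holds at interior
equilibrium points for all $\beta<\frac13$, with the gap bound replaced by
irreducibility. Second, it holds for \emph{all} $\beta<\frac12$ if the model
is of exchange type (subsection \ref{ss:exch}). This class contains all the
three-state models of \cite{V}, in particular the Leroux model of
\cite{TV2}. It also contains the particle exchange processes of \cite{SZ}
with any number of species, and the one-dimensional exclusion processes of
\cite{XZ}. Neither attractiveness nor integrability is assumed.

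The first statement uses a known way of replacing products by block
averages \cite{GJS,JM}, together with an algebraic lemma which makes it
available for every model. That argument sees only diffusive relaxation and
stops at $\frac13$. For the second statement we use the asymmetry. We attach
to the configuration a random walk with exponential steps. Under a totally
asymmetric reference dynamics the expected maximum of this walk decreases at
an exactly known rate. For an exponential moment of the maximum the same
computation produces an additional negative term, and this term absorbs the
difference between the true dynamics and the reference dynamics.

Several earlier ideas are close to this construction. The reference dynamics
is Karimipour's overtaking process \cite{Kar}, and the exact identity is a
probabilistic form of the matrix algebras of \cite{DEHP,Kar}. An analogous
corrector, with an auxiliary Brownian bridge, is known for the periodic KPZ
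equation \cite{DGK,GK}. Comparison with a totally asymmetric process was
used for equilibrium resolvents in \cite{Set,QV}. The parameters of our walk
come from the Riemann invariants described in \cite{SZ}.

We do not settle the conjecture in full. The range
$\frac13\le\beta<\frac12$ remains open for models not of exchange type, and
we prove nothing after the first shock.

\section{Microscopic models}

\subsection{State space, conserved quantities, generator}

Let $\T^n=\Z/n\Z$ and $\T=\R/\Z$. Spins take values in a finite set
$\Omega$, and configurations are $\om=(\om_x)_{x\in\T^n}$. The conserved
quantities are the components of $\zeta:\Omega\to\Z^d$. Together with the
constant $1$ they are linearly independent. The case of \cite{V} is $d=2$.
We write $g_x=g(\om_x)$ for a function $g$ on $\Omega$, and $V_x$ for the
translate by $x$ of a local function $V$.

A neighbouring pair $(a,b)$ jumps to $(a',b')$ at rate $r(a,b;a',b')$. If
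$\Theta_x^{a,b}$ puts the values $a,b$ at the sites $x,x+1$, the generator is
\[
Lf(\om)=\sum_x\sum_{a,b}r(\om_x,\om_{x+1};a,b)
\big(f(\Theta_x^{a,b}\om)-f(\om)\big).
\]
We assume the following.
\begin{enumerate}[(A)]
\item Jumps of positive rate preserve $\zeta(a)+\zeta(b)$.
\item For every $m$, any two words in $\Omega^m$ with the same sum of
$\zeta$ are connected by jumps of positive rate, or reversals of such jumps,
on the bonds $(1,2),\dots,(m-1,m)$.
\item There is a positive probability measure $\pi$ on $\Omega$ for which
\[
Q(a,b):=\sum_{a',b'}\Big\{\frac{\pi(a')\pi(b')}{\pi(a)\pi(b)}r(a',b';a,b)
-r(a,b;a',b')\Big\}
\]
satisfies $Q(a,b)+Q(b,e)+Q(e,a)=0$ for all $a,b,e$.
\end{enumerate}
Conditions (A) and (C) are those of \cite{V}. Condition (B) only says that
the spectral gap on each segment is nonzero, so it follows from the gap
bound assumed there.

\subsection{Stationary measures, fluxes}

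Condition (C) means that $Q(a,b)=c(b)-c(a)$ for some $c:\Omega\to\R$. For
$u$ in the interior of the convex hull $\mathcal D$ of $\zeta(\Omega)$, let
$\pi_u\propto e^{\theta\cdot\zeta}\pi$ be the tilt under which $\zeta$ has
mean $u$. The same symbol denotes the product measure, and we put
$\ol V(u)=\pi_u(V)$. Tilting does not change $Q$, and
$L^*1=\sum_xQ(\om_x,\om_{x+1})=0$. Hence every $\pi_u$ is stationary.

We have $L\zeta_x=\phi_{x-1}-\phi_x$, where
$\phi(a,b)=\sum_{a',b'}r(a,b;a',b')(\zeta(b')-\zeta(b))$. The macroscopic
flux is
\begin{equation}\label{flux}
\Phi(u):=\ol\phi(u)=\pi_u\big(Q(\om_0,\om_1)\zeta_1\big)=\cov_u(c,\zeta).
\end{equation}
This is the gradient of $\pi_u(c)$ with respect to $\theta$. So
$\partial_\theta\Phi$ is symmetric, which is the Onsager relation of
\cite{TV2}.

\subsection{Models of exchange type}\label{ss:exch}

A model is \emph{of exchange type} if, for some $K\ge1$:
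\begin{itemize}
\item a spin is an unordered collection of $K$ letters from an alphabet of
size $d+1$, and $\zeta$ counts the letters, up to an affine map;
\item $\pi$ is multinomial, and $c$ is an affine function of $\zeta$.
\end{itemize}
The rates are otherwise arbitrary, subject to (A)--(C).

If $|\Omega|=d+1$, these requirements hold automatically with $K=1$. Thus
\emph{every two-component model with three spin values is of exchange type}.
Another example is the generalized exclusion process on $\{0,\dots,K\}$, in
which a particle jumps from $x$ to $x\pm1$ at rate
$p_\pm\om_x(K-\om_{x\pm1})$. There $\pi$ is binomial and
$c(a)=(p_+-p_-)Ka$.

\section{Perturbation of the Eulerian hydrodynamic limit}

\subsection{Formal perturbation}

Fix a point $u_0$ in the interior of $\mathcal D$ at which $\Phi'$ has
distinct eigenvalues $\lambda_1,\dots,\lambda_d$. By the Onsager relation,
we can replace $\zeta-u_0$ by a linear image $\xi=(\xi^1,\dots,\xi^d)$ whose
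covariance under $\pi_{u_0}$ is the identity and whose flux has diagonal
derivative there. From now on $u$ is the mean of $\xi$, the equilibrium is
$u=0$, and $\pi$ is the equilibrium measure. Also $\phi$ and $\Phi$ denote
the fluxes of $\xi$, centred so that $\Phi(0)=0$. Thus
\[
V^i:=\phi^i-\lambda_i\xi^i_0\qquad\text{satisfies}\qquad
\ol{V^i}(u)=O(|u|^2).
\]
Write $\Phi^i_{jk}=\partial_j\partial_k\Phi^i(0)$. We exclude three-wave
interactions by assuming
\begin{equation}\label{nr}
\Phi^i_{jk}=0\qquad\text{whenever $i,j,k$ are distinct.}
\end{equation}
This is no restriction for $d\le2$. It is automatic for models of exchange
type, because there \eqref{flux} gives
\begin{equation}\label{quad}
\ol{V^i}(u)=-K^{-1}\big(\pi_u(c)-\pi(c)\big)u_i .
\end{equation}

Consider the system $\partial_tu+\partial_q\Phi(u)=0$ on $\T$. Weakly
nonlinear geometric optics \cite{DM} predicts that a solution of size $\ve$
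is close to $\ve U(t,q)$ at time $t/\ve$, where
\begin{gather}
U_i(t,q)=\sigma_i(t,q-\lambda_it/\ve),\notag\\
\partial_t\sigma_i+\partial_q\Big(\tfrac12\Phi^i_{ii}\sigma_i^2
+\sum_{j\ne i}\Phi^i_{ij}\langle\sigma_j\rangle\sigma_i\Big)=0,
\qquad\langle\sigma_j\rangle=\int_\T\sigma_j(0,q)\,dq.\label{burgers}
\end{gather}
For $d=2$ this is the profile of \cite{V}.

\subsection{The main result}

Let $\sigma_1,\dots,\sigma_d$ be smooth solutions of \eqref{burgers} on
$[0,T]\times\T$. Put
\[
\ve=n^{-\beta},\qquad N=n\ve^2=n^{1-2\beta},\qquad U_x=U(t,x/n).
\]
Let $\mu_t$ be the law of the process at time $n^{1+\beta}t$, and set
\[
\nu_t=\prod_{x\in\T^n}\pi_{\ve U_x},\qquad H(t)=H(\mu_t\,|\,\nu_t).
\]

\begin{theorem*}
Assume \textup{(A)--(C)} and \eqref{nr}. There is a constant $C$,
independent of $n$ and $\mu_0$, such that the following hold for large $n$.
\begin{enumerate}[(i)]
\item If $0<\beta<\frac13$, then
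\[
\sup_{t\le T}H(t)\le CH(0)+CN\big(n^{-\beta}+n^{-(1-3\beta)/4}\big).
\]
\item If the model is of exchange type and $0<\beta<\frac12$, then
\[
\sup_{t\le T}H(t)\le CH(0)+CN\big(n^{-\beta}
+n^{-2(1-2\beta)/5}\log^{3/2}n\big).
\]
\end{enumerate}
In both cases $H(0)=o(n^{1-2\beta})$ implies $H(t)=o(n^{1-2\beta})$,
uniformly on $[0,T]$.
\end{theorem*}

Lemma \ref{l:static} below turns this into a law of large numbers. We write
$\E_t$ for expectation under $\mu_t$.

\begin{corollary*}
In either case, if $H(0)=o(n^{1-2\beta})$ and $g\in C(\T)$, then
\[
\sup_{t\le T}\E_t\Big|n^{-1+\beta}\sum_xg(x/n)\xi^i_x
-\int_\T g(q)\,\sigma_i(t,q-\lambda_in^\beta t)\,dq\Big|\longrightarrow0 .
\]
\end{corollary*}

\noindent\textbf{Remarks.}

\noindent 1. The range in (ii) is optimal. For $\beta\ge\frac12$ and
$\mu_0=\nu_0$, the central limit theorem shows that the Corollary fails
already at $t=0$.

\noindent 2. The statement in \cite{V} also admits equilibrium points on
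$\partial\mathcal D$. We do not consider these.

\section{Proof}

Constants may depend on the model, $u_0$, $\beta$, $T$ and the $\sigma_i$.
Throughout, $\beta<\frac12$ and $n$ is large.

\subsection{Preparatory estimates}

For a family of functions $(g_x)$ put
\[
\cM^l_xg=\frac1l\max_{I\subset(x,x+l]}\Big|\sum_{x'\in I}g_{x'}\Big|,
\]
where the maximum is over intervals.

\begin{lemma}\label{l:static}
Let $\nu$ be a product measure. Let the $g_x$ be uniformly bounded, with
$\nu(g_x)=0$, and let $g_x$ depend on the spins within a bounded distance of
$x$. Then for every probability measure $\mu$ and $1\le l\le n/10$,
\[
\mu\Big(\Big|\sum_xg_x\Big|\Big)\le C\sqrt{n(H(\mu|\nu)+1)},\qquad
\mu\Big(\sum_x(\cM^l_xg)^2\Big)\le C\Big(H(\mu|\nu)+\frac nl\Big).
\]
\end{lemma}

\begin{proof}
Split each sum into boundedly many sums of independent variables.
Hoeffding's maximal inequality gives $\kappa>0$ such that
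$\exp\{\kappa n^{-1}(\sum g_x)^2\}$ and $\exp\{\kappa l(\cM_x^lg)^2\}$ have
$\nu$-mean at most $2$. The variables $\cM^l_xg$ can be divided into $Cl$
families, each consisting of independent variables. By H\"older's inequality
$\log\nu(\exp\{\frac\kappa C\sum_x(\cM^l_xg)^2\})\le n/l$. Both claims now
follow from the entropy inequality $\mu(F)\le H(\mu|\nu)+\log\nu(e^F)$.
\end{proof}

With deterministic error terms,
\begin{equation}\label{dens}
\log\frac{d\nu_t}{d\pi}=\sum_x\Big\{\big(\ve U_x+O(\ve^2)\big)\cdot\xi_x
-\frac{\ve^2}2|U_x|^2+O(\ve^3)\Big\}.
\end{equation}
So by Lemma \ref{l:static}, each of $H(\mu|\pi)$ and $H(\mu|\nu_t)$ is at
most twice the other plus $CN$. Since $H(\mu_t|\pi)$ decreases, the Theorem
is immediate when $H(0)>N$. We therefore assume $H(0)\le N$.

Let $f=f_t=d\mu_t/d\pi$ and
\[
D_x=\pi\Big(\sum_{a,b}r(\om_x,\om_{x+1};a,b)
\big(\sqrt{f(\Theta_x^{a,b}\om)}-\sqrt{f(\om)}\big)^2\Big),\qquad
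D=\sum_xD_x .
\]
The entropy production inequality $\frac d{dt}H(\mu_t|\pi)\le-\frac n\ve D$
\cite[Appendix 1, Section 9]{KL} gives
\begin{equation}\label{apriori}
H(\mu_t|\pi)\le CN,\qquad\int_0^TD\,dt\le C\ve^3 .
\end{equation}
In particular, for $\pi$-centred families as in Lemma \ref{l:static} and
$\ve^{-2}\le l\le n/10$,
\begin{equation}\label{apriori2}
\E_t\Big|\sum_xg_x\Big|\le Cn\ve,\qquad\E_t\sum_x(\cM^l_xg)^2\le CN .
\end{equation}

Let $\Lambda$ be an interval of bounded length. A \emph{$\Lambda$-class} is
obtained by fixing the spins outside $\Lambda$ and the sum of $\zeta$ over
$\Lambda$. Write $\pi'$ and $\var'$ for the conditional mean and variance
under $\pi$ given the class. Let $D_\Lambda$ be the sum of $D_x$ over the
bonds of $\Lambda$.

\begin{lemma}\label{l:dir}
We have $\pi(\var'\sqrt f)\le CD_\Lambda$. If $\pi'(W)=0$ and $|W|\le A$,
where $A$ is constant on each $\Lambda$-class, then
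$|\E_tW|\le C(\E_tA^2)^{1/2}D_\Lambda^{1/2}$.
\end{lemma}

\begin{proof}
By (B), the first claim is the Poincar\'e inequality on finitely many
connected graphs. For the second, note that
\[
|\pi'(fW)|=\big|\pi'\big((f-(\pi'\sqrt f)^2)W\big)\big|
\le2A\,(\pi'f)^{1/2}(\var'\sqrt f)^{1/2},
\]
and apply the Cauchy--Schwarz inequality.
\end{proof}

Call a local function $W$ \emph{null} if $\pi'(W)=0$ for some interval
$\Lambda$ containing its support. Equivalently, $\ol W\equiv0$. By Lemma
\ref{l:dir} and \eqref{apriori}, uniformly bounded null functions $W_x$,
supported within a bounded distance of $x$, satisfy
\begin{equation}\label{null}
\int_0^T\sum_x|\E_tW_x|\,dt\le C\sqrt{n\ve^3}\le C(N\ve+1).
\end{equation}

\subsection{Block replacement}

The next lemma takes the place of the spectral gap bound.

\begin{lemma}\label{l:alg}
Let $V$ be local with $\ol V(u)=O(|u|^2)$. Then $V$ is the sum of a null
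function and finitely many products $G\,g(\om_k)$. In each product $G$ is a
local function of the spins to the left of $k$, and $\pi(G)=\pi(g)=0$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the linear space of such sums. It contains every product
of two or more centred one-site functions at distinct sites. It also
contains the null functions $g(\om_k)-g(\om_0)$. Expanding in products, we
see that any centred local $V$ equals $V^\flat(\om_0)$ modulo $\mathcal V$,
where $V^\flat(a)=\sum_k\pi(V\,|\,\om_k=a)$.

Our hypothesis says that $V^\flat$ is orthogonal to $1$ and $\zeta$ in
$L^2(\pi)$. Since $\zeta$ is integer valued, such functions are spanned by
the functions $a\mapsto m_a/\pi(a)$ with $m\in\Z^\Omega$, $\sum m_a=0$ and
$\sum m_a\zeta(a)=0$. Given $m$, choose two words $\mathbf a^\pm$ which
contain each $a$ exactly $(\pm m_a)_+$ times. They have the same length and
the same sum of $\zeta$. Therefore
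$W=\ind_{\mathbf a^+}/\pi(\mathbf a^+)-\ind_{\mathbf a^-}/\pi(\mathbf a^-)$
is null. As $W^\flat(a)=m_a/\pi(a)$, this function lies in $\mathcal V$.
\end{proof}

For $V$ as in Lemma \ref{l:alg}, let $\ol V''$ be the Hessian at $0$. We
subtract the linearization at the profile:
\[
\cR_x[V]=V_x-\ve\ol V''[U_x,\xi_x]+\tfrac12\ve^2\ol V''[U_x,U_x].
\]

\begin{proposition}\label{p:block}
Let $V$ be local with $\ol V(u)=O(|u|^2)$, and let $b_x(t)$ be deterministic
and uniformly bounded. Then
\begin{equation}\label{coarse}
\Big|\int_0^t\E_s\sum_xb_xV_x\,ds\Big|\le C(N+\ve^{-1}).
\end{equation}
If also $|b_{x+1}-b_x|\le C/n$, then for $\ve^{-2}\le l\le n/20$,
\begin{equation}\label{fine}
\Big|\int_0^t\E_s\sum_xb_x\cR_x[V]\,ds\Big|
\le C\int_0^tH\,ds+C\Big(\frac nl+l\sqrt{N\ve^3}+N\ve\Big).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{l:alg} and \eqref{null}, it suffices to treat a sum
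$\sum_xb'_xG_xg_x$. Here $G_x$ depends on spins to the left of $x$, and $b'$
is a bounded shift of $b$. Put
\[
P_x=\frac1l\sum_{k=0}^{l-1}b'_{x-k}G_{x-k},\qquad
P'_x=\frac1l\sum_{k=0}^{l-1}g_{x+k}.
\]
Let $q_k$ be the probability that the sum of two independent uniform
variables on $\{0,\dots,l-1\}$ exceeds $k$. Telescoping gives
\[
\sum_xb'_xG_xg_x-\sum_xP_xP'_x=\sum_xA_x(g_x-g_{x+1}),\qquad
A_x=\sum_{k\ge0}q_kb'_{x-k}G_{x-k}.
\]
The function $A_x$ does not depend on $\om_x,\om_{x+1}$. Since $q_k$ is
monotone, summation by parts and \eqref{apriori2} give
$\E_s\sum_xA_x^2\le Cl^2N$. By Lemma \ref{l:dir} and \eqref{apriori}, the
right side contributes at most $Cl\sqrt{N\ve^3}$. Also
$\E_s\sum|P_xP'_x|\le CN$ by \eqref{apriori2}. The choice
$l=\lceil\ve^{-2}\rceil$ proves \eqref{coarse}.

For \eqref{fine}, put $a_x=\ve b_x\nabla\ol G(0)\cdot U_x$ and
$a'_x=\ve\nabla\ol g(0)\cdot U_x$, and write
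\[
PP'=(P-a)(P'-a')+aP'+a'P-aa'.
\]
The $\nu_s$-means of $P-a$ and $P'-a'$ are $O(\ve^2+\ve l/n)$. By Lemma
\ref{l:static}, the first product contributes at most
$C(H(s)+n/l+N\ve^2+Nl^2/n^2)$ at time $s$.

By \eqref{apriori2} we can replace $\sum(a_xP'_x+a'_xP_x)$ by
$\sum(a_xg_x+a'_xb_xG_x)$ at a cost $CNl/n\le Cl\sqrt{N\ve^3}$. Next apply
\eqref{coarse} to $g-\nabla\ol g(0)\cdot\xi_0$ and
$G-\nabla\ol G(0)\cdot\xi_0$. This replaces $g$ and $G$ by their linear
parts at a cost $C(N\ve+1)$. What remains is exactly the linearization of
$\ol G\,\ol g$ that is subtracted in $\cR_x$.
\end{proof}

\subsection{The Gr\"onwall inequality and the proof of (i)}

\begin{proposition}\label{p:gron}
For $0\le t\le T$,
\[
H(t)\le H(0)+\sum_i\Big|\int_0^t\E_s\sum_x\partial_qU_i(s,x/n)\,
\cR_x[V^i]\,ds\Big|+C(N\ve+1).
\]
\end{proposition}

\begin{proof}
By \eqref{dens} and \eqref{apriori2},
\[
H(t)=H(\mu_t|\pi)-\ve\E_t\sum_xU_x\cdot\xi_x
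+\frac N2\sum_i\int_\T\sigma_i^2\,dq+O(N\ve+1).
\]
The first term decreases in time and the third is constant. It remains to
follow the second.

As in \cite{V}, we correct the profile at second order. Evaluate $\sigma_i$
at $(t,q_i)$, where $q_i=q-\lambda_it/\ve$, and write $\sigma_i'$ for its
space derivative. For $j\ne i$ choose a smooth periodic $Y_{ij}(t,q_i,q_j)$
with
\[
(\lambda_j-\lambda_i)\partial_{q_j}Y_{ij}
=\Phi^i_{ij}\sigma_i'(\sigma_j-\langle\sigma_j\rangle)
+\Phi^j_{ii}\sigma_j'\sigma_i+\Phi^j_{ij}\sigma_j'\sigma_j .
\]
This is possible because the right side has zero mean in $q_j$. Put
$\widetilde U_i=U_i+\ve\sum_{j\ne i}Y_{ij}$. By \eqref{nr} and
\eqref{burgers},
\begin{equation}\label{adjoint}
(\ve\partial_t+\lambda_i\partial_q)\widetilde U_i
+\ve\sum_{j,k}\Phi^j_{ik}\sigma_j'\sigma_k=O(\ve^2).
\end{equation}
By \eqref{apriori2}, replacing $U$ by $\widetilde U$ in the second term
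costs $O(N\ve)$, and
\[
\frac d{dt}\,\ve\E_t\sum_x\widetilde U_x\cdot\xi_x
=\sum_i\E_t\sum_x\Big\{(\ve\partial_t+\lambda_i\partial_q)\widetilde U_i\;
\xi^i_x+\partial_q\widetilde U_i\;V^i_x\Big\}+O(\ve).
\]
Integrate in time. By \eqref{coarse} we can replace
$\partial_q\widetilde U_i$ by $\partial_qU_i$ in front of $V^i_x$ at a cost
$C(N\ve+1)$. Now express $V^i_x$ through $\cR_x[V^i]$. By \eqref{adjoint}
and \eqref{apriori2}, the terms linear in $\xi$ contribute $O(N\ve)$.

Up to $O(1)$, the deterministic terms give
\[
-\frac N2\sum_{i,j,k}\Phi^i_{jk}\int_0^t\!\int_\T
\sigma_i'\sigma_j\sigma_k\,dq\,ds .
\]
The terms with $i=j=k$ vanish. By \eqref{nr}, every other term involves just
two modes, say $i$ and $j$, and its factor from mode $i$ is a derivative.
Its $q$-integral is therefore a smooth function of $s$ and
$(\lambda_i-\lambda_j)s/\ve$, periodic with mean zero in the second
variable. The time integral of such a function is $O(\ve)$.
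\end{proof}

For $\beta<\frac13$, take $l=\lceil\ve^{-2}(n\ve^3)^{1/4}\rceil$ in
\eqref{fine}. Both $n/l$ and $l\sqrt{N\ve^3}$ are then of order
$N(n\ve^3)^{-1/4}$. Proposition \ref{p:gron} and Gr\"onwall's inequality
prove part (i).

\subsection{Passing to letters}\label{ss:letters}

From now on the model is of exchange type. Write $\xi=\sum\xi'$ and
$c=K^{-1}\sum c'$, where the sums run over the letters of a spin. Order the
letters at each site uniformly at random. This gives a configuration of $Kn$
letters. The measures $\pi_u$ and $\nu_t$ become product measures on
letters, and the density $f_t$ and all relative entropies are unchanged.

Lift $L$ by ordering both sites uniformly after each jump. The identity
$\frac d{dt}\E_tF=\frac n\ve\E_tLF$ then holds for all functions $F$ of the
letters. Let $L^0$ exchange the letters at $x,x+1$ at rate
$(c'_x-c'_{x+1})_+$. We claim that
\begin{equation}\label{split}
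L=L^0+\sum_\Lambda Y_\Lambda,\qquad Y_\Lambda^*1=0 .
\end{equation}
Here $\Lambda$ runs over the intervals of $2K$ letters formed by two
adjacent sites. The operator $Y_\Lambda$ rearranges the letters of
$\Lambda$, at bounded signed rates which depend only on those letters.

Indeed, the part of $L^0$ at the bond $x$ has $L^{0*}_x1=c'_{x+1}-c'_x$.
Give the $j$th bond of $\Lambda$ the weight $\min(j,2K-j)/K$. The weights of
any one bond add up to $1$. The weighted sum of $L^{0*}_x1$ over $\Lambda$
is $c(b)-c(a)=Q(a,b)$, where $a,b$ are the two spins. This is also what the
corresponding bond of $L$ gives, and \eqref{split} follows. For $K=1$,
$Y_\Lambda$ is simply a symmetric exchange.

We now drop the primes. The $\om_x$ are letters, and $c,\xi$ are functions
of a letter. We redefine $D_x=\pi((\sqrt{f^{x,x+1}}-\sqrt f)^2)$, where the
superscript exchanges two letters. By Lemma \ref{l:dir}, \eqref{apriori}
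still holds. Hence Lemmas \ref{l:static}--\ref{l:alg}, \eqref{apriori2},
\eqref{null} and \eqref{coarse} hold for letters, with the same proofs.

For real $y$ let $\rho=\rho(t,y)$ be the law of a letter under
$\pi_{\ve U(t,y/Kn)}$. It differs from the marginal of $\nu_t$ at $x$ by
$O(\ve(1+|x-y|)/n)$. For a function $g$ of a letter, put
\begin{gather*}
r_x=(c_x-c_{x+1})_+,\qquad\phi_x[g]=r_x(g_x-g_{x+1}),\\
\widehat\phi_x[g]=\phi_x[g]-(c_x-\rho(c))(g_x-\rho(g)),\qquad\rho=\rho(t,x).
\end{gather*}
For independent identically distributed letters, the mean of $\phi_x[g]$ is
$\cov(c,g)$. So the $\pi_u$-mean of $\widehat\phi_x[g]$ is
$-(\pi_u(c)-\rho(c))(\pi_u(g)-\rho(g))$. By \eqref{quad},
$\widehat\phi_x[\xi^i]$ differs from $\cR[V^i]$ at the corresponding site by
a null function plus $O(1/n)$.

Call an error \emph{admissible} if it is bounded by
\[
C\int_0^tH\,ds+C\big(N\ve+N^{3/5}\log^{3/2}n\big).
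\]
By \eqref{null}, Proposition \ref{p:gron} and Gr\"onwall's inequality, part
(ii) follows from the next proposition with $b(t,y)=\partial_qU_i(t,y/Kn)$.

\begin{proposition}\label{p:main}
Fix $i$ and put $\lambda=K\lambda_i$. Let $b(t,y)$ be $C^1$ and
$Kn$-periodic in $y$, with
\[
|b|\le C,\qquad|\partial_yb|\le C/n,\qquad
\big|(\tfrac\ve n\partial_t+\lambda\partial_y)b\big|\le C\ve/n .
\]
Then $\int_0^t\E_s\sum_xb(s,x)\widehat\phi_x[\xi^i]\,ds$ is admissible.
\end{proposition}

We begin the proof with three observations.

First, we may assume $b\ge0$, since constants satisfy the hypotheses.

Second, we may add to $\xi^i$ a letter function of size $O(\ve)$ which
depends on $(t,x)$. Indeed, every letter function is affine in $\xi$, so by
\eqref{coarse} and \eqref{apriori2} the resulting error is $O(N\ve+1)$.

Third, $\lambda_i\delta_{ij}=\partial_j\Phi^i(0)=\pi(\xi^j(c-\pi(c))\xi^i)$,
and $\pi(\xi^i\xi^j)=\delta_{ij}/K$. Therefore
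\begin{equation}\label{eigen}
(c-z_0)\,\xi^i\ \text{ is constant},\qquad\text{where }z_0=\pi(c)+\lambda .
\end{equation}
The constant is $\pi(c\xi^i)$. By \eqref{quad} it is nonzero exactly when
$\Phi^i_{ii}\ne0$. The two cases are treated in subsections \ref{ss:gnl} and
\ref{ss:ld}.

In both cases we use a block length $l$ and a window length $R$ with
\begin{equation}\label{scales}
l=\lceil\ve^{-2}N^{2/5}\rceil,\qquad l\le R\le Cl\log n .
\end{equation}
Thus $R=o(n)$ and $\ve R/n\le l^{-1/2}$. We also use the following transport
identity.

\begin{lemma}\label{l:transport}
Let $z(t,y)$ and $v(t,y)$ be fixed smooth functions of $u=\ve U(t,y/Kn)$.
Suppose that $z$ is constant on $\{u_i=0\}$, and that $v=\lambda$ at $u=0$.
Let $w(y,z,\om)$ be $Kn$-periodic in $y$ and $C^1$ on each strip
$k\le y\le k+1$, with a jump $[w]_k$ at $y=k$. Assume that, at $z=z(t,y)$,
\begin{equation}\label{size}
|\partial_zw|\le CR,\qquad\E_t\int_0^{Kn}|w|\,dy\le CnR\ve .
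\end{equation}
Then, with $\partial_yw$ taken at fixed $z$,
\[
\int_0^t\E_s\Big\{\int_0^{Kn}b\,(Lw+v\partial_yw)\,dy
+\sum_k(bv)(s,k)[w]_k\Big\}ds=O(R\ve^2).
\]
\end{lemma}

\begin{proof}
Compute $\frac\ve n\frac d{dt}\E_t\int bw\,dy$. Add the total increment of
$bvw$ around the ring, which is zero. Besides the displayed terms we obtain
the expectation of
\[
\int\Big\{\big(\tfrac\ve n\partial_tb+\partial_y(bv)\big)w
+b\,\big(\tfrac\ve n\partial_tz+v\partial_yz\big)\partial_zw\Big\}dy .
\]
The first coefficient is $O(\ve/n)$. The second is $O(\ve^2/n)$, because
$\partial z/\partial u_j=O(\ve)$ for $j\ne i$. By \eqref{size}, these terms
and the boundary terms in time are $O(R\ve^2)$.
\end{proof}

\subsection{The maximum of a walk with exponential steps}

Let $x_-<k<x_+$ with $x_+-x_-\le2R$. For $x_-<x\le x_+$, let $\alpha_x$ be
real numbers with $|\alpha_x|$ bounded away from $0$ and $\infty$, and put
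$s_x=1/\alpha_x$. Let the $\se_x$ be independent exponential variables of
mean one. We write $\sE$ for expectation over them. Define
\[
S_x=\sum_{x_-<x'\le x}s_{x'}\se_{x'},\qquad
M=\max_{x_-\le x\le x_+}S_x ,
\]
and let $X$ be the almost surely unique location of the maximum. For
$\gamma=\pm R^{-1/2}$ put
\begin{equation}\label{defw}
F=\frac1\gamma\log\sE e^{\gamma M},\qquad
w=F-\frac1\gamma\log\sE e^{\gamma S_k}
=F+\frac1\gamma\sum_{x\le k}\log(1-\gamma s_x).
\end{equation}
Let $\tE$ be the expectation tilted by $e^{\gamma M}$. Set
\[
p_x=\tE\ind_{X=x},\qquad\chi_x=\ind_{x\le X}-\ind_{x\le k},\qquad
\vartheta_x=-\frac{\partial w}{\partial\alpha_x}.
\]
Call $x$ a \emph{peak} if $\alpha_x>0>\alpha_{x+1}$. Clearly $p_x=0$ unless
$x$ is a peak or $x=x_\pm$.

\begin{lemma}\label{l:walk}
\begin{enumerate}[(a)]
\item $\tE|Z|\le C(\sE Z^2)^{1/2}$ for every random variable $Z$, and
$|w-\sE(M-S_k)|\le C\sqrt R$.
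\item If $x$ is a peak, interchanging $\alpha_x$ and $\alpha_{x+1}$ changes
$F$ by
\[
\ell_x=\frac1\gamma\log\Big(1-\frac{\gamma p_x}{\alpha_x-\alpha_{x+1}}\Big).
\]
If $\alpha_x,\alpha_{x+1}$ have the same sign, the interchange does not
change $F$. We put $\ell_x=0$ when $x$ is not a peak.
\item The first and second partial derivatives of $w$ in the $\alpha_x$ are
bounded, and
\[
\vartheta_x=\frac{s_x^2}{1-\gamma s_x\ind_{x\le k}}\,\tE(\se_x\chi_x).
\]
\item For $x\ne k$, an interchange as in (b) interchanges $\vartheta_x$ and
$\vartheta_{x+1}$ up to an error $\eta_x$, where $\sum_x\eta_x\le C\log R$.
\item Deleting the first or the last step changes $w$ by $O(p_{x_-})$ or
$O(p_{x_+})$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Reveal the $\se_x$ one by one. The martingale increments of $M$ are
bounded by $C(1+\se_x)$. Hence $\sE e^{\tau(M-\sE M)}\le e^{C\tau^2R}$ for
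$|\tau|\le2|\gamma|$, and the same holds for $S_k$. Together with Jensen's
inequality, this bounds the tilted density in $L^2$ and gives the estimate
on $w$.

(b) Interchange the exponential variables along with the parameters. Only
$S_x$ changes, and the new maximum is $M'=\max_{x'\ne x}S_{x'}$. For equal
signs $M'=M$.

At a peak, condition on all $S_{x'}$ with $x'\ne x$. Then
$S_x-\max(S_{x-1},S_{x+1})$ is exponential with rate
$A=\alpha_x-\alpha_{x+1}$. By lack of memory, given $X=x$, the excess $M-M'$
is exponential with rate $A$ and independent of $M'$. Therefore
\[
\sE e^{\gamma M'}=\sE e^{\gamma M}
-\frac\gamma A\,\sE\big(e^{\gamma M}\ind_{X=x}\big).
\]

(c) Let $\theta_x=\tE(\se_x\ind_{x\le X})$. Pathwise differentiation gives
$\partial F/\partial\alpha_x=-s_x^2\theta_x$. Differentiating the density of
the $x$th step instead gives
$\gamma\,\partial F/\partial\alpha_x=s_x\tE(1-\se_x)$. Thus
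$\tE\se_x=1+\gamma s_x\theta_x$, and the formula follows from \eqref{defw}.
A further differentiation of $\theta_x$ through the densities produces only
tilted moments of bounded order. These are bounded by (a).

(d) On $\{X\ne x\}$ the interchange preserves $M$ and $X$, and
$\ind_{x\le X}=\ind_{x+1\le X}$. On $\{X=x\}$ we have $0\le M-M'\le C\se^*$,
where $\se^*=\max_x\se_x$. The normalization changes by a factor
$1+O(\gamma p_x)$. So we can take
$\eta_x=C\,\tE\big((1+\se^*)e^{C|\gamma|\se^*}\ind_{X=x}\big)$. Now sum over
$x$ and use (a).

(e) Let $s$ be the mean of the deleted step. Deleting the last step
multiplies $\sE e^{\gamma M}$ by $1-\gamma sp_{x_+}$, by lack of memory as
in (b).

For the first step, let $M^\circ=\max_{x>x_-}S_x$, so that
$M=(M^\circ)_+$. The shortened walk has exponential moment
$(1-\gamma s)\sE e^{\gamma M^\circ}$. The event $M^\circ<0$ is the event
$X=x_-$. It requires $s<0$, and on it $M^\circ$ has the law of $s\se$.
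Hence the deletion multiplies $\sE e^{\gamma M}$ by
$1-\gamma s+\gamma sp_{x_-}$. It multiplies $\sE e^{\gamma S_k}$ by
$1-\gamma s$.
\end{proof}

\subsection{Genuinely nonlinear modes}\label{ss:gnl}

Suppose the constant in \eqref{eigen} is nonzero. Then $\xi^i$ is a multiple
of $1/(c-z_0)$. Define $z=z(t,y)$ near $z_0$, and then $v$, $s$ and $g$, by
\[
\rho\Big(\frac1{c-z}\Big)=0,\qquad v=z-\rho(c),\qquad s=\frac1{c-z},\qquad
g=-\frac1\gamma\log(1-\gamma s).
\]
By the implicit function theorem, $z$ and $v$ are as required in Lemma
\ref{l:transport}. By our second observation, it suffices to prove
Proposition \ref{p:main} with $s$ in place of $\xi^i$.

\medskip\noindent\emph{The corrector.}
Let $J$ be the largest integer with $2^Jl^{-1/2}\le\frac13\min|c-z_0|$. Put
\[
R=Jl,\qquad\kappa_j=2^{|j|-1}l^{-1/2}.
\]
Then $J$ is of order $\log n$, and $\kappa_J$ is of order one. Let $\psi$ be
the odd continuous function on $[-R,R]$ with slope $\kappa_j/l$ on
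$((j-1)l,jl)$ for $1\le j\le J$. For $k\le y<k+1$ define $w(y,z,\om)$ by
\eqref{defw}, with $x_\pm=k\pm R$ and
\[
\alpha_x=c(\om_x)-z+\psi(x-y).
\]
The sign of $\alpha_x$ is that of $c(\om_x)-z_0$. The function $\psi$ pushes
the maximum towards $k$: we have $s_x\le s(\om_x)$ for $x>k$, and
$s_x\ge s(\om_x)$ for $x\le k$. So Lemma \ref{l:walk}(a) and Doob's
inequality give $|w|\le CR(\cM^{2R}_{k-R}\xi^i+\ve)$. Now \eqref{size}
follows from \eqref{apriori2} and Lemma \ref{l:walk}(c).

Divide the window into the blocks $B_j=(k+(j-1)l,k+jl]$ and
$B_{-j}=(k-jl,k-(j-1)l]$, for $1\le j\le J$. The increments
$m_x=\psi(x+1-y)-\psi(x-y)$ satisfy
\begin{equation}\label{m}
\max_xm_x\le C/l,\qquad\sum_xm_x^2\le C/l .
\end{equation}
Put
\[
\Xi_x=s(\om_x)^2(v+r_{x-1}-r_x),\qquad
\Xi'_x=\frac{s_x^2\,(v+r_{x-1}-r_x)}{1-\gamma s_x\ind_{x\le k}} .
\]
On $B_j$ we have $\Xi'_x=\Xi_x+O(\kappa_j)$. If the letters are independent
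with law $\rho$, the conditional mean of $r_{x-1}-r_x$ given $\om_x$ is
$\rho(c)-c_x$. Hence the mean of $\Xi_x$ is $\rho(s^2(z-c))=-\rho(s)=0$.

\medskip\noindent\emph{Locating the maximum.}
Let $\widehat s_x$ and $\widehat\Xi_x$ be $s(\om_x)$ and $\Xi_x$, taken with
the parameters $z(t,x),v(t,x)$ and centred under $\nu_t$. Within the window
they differ from $s(\om_x)$ and $\Xi_x$ by $O(\ve R/n)$, which is
$O(\kappa_1)$. Put $\cG_x=\cM^l_x\widehat s+\cM^l_x\widehat\Xi$, and write
$\cG_{(j)}$ for its value on the block $B_j$. Also put
\[
\cZ=\frac1l\max_I\Big(\Big|\sum_{x\in I}s_x(\se_x-1)\Big|
+\Big|\sum_{x\in I}\Xi'_x(\se_x-1)\Big|\Big),
\]
where $I$ runs over the intervals of the window. Doob's $L^4$ inequality and
Lemma \ref{l:walk}(a) give $\tE\cZ^2\le CR/l^2=CJ/l$.

Let $\kappa_*=\kappa_j$ when $X\in B_j$, counting $x_-$ in $B_{-J}$. Suppose
$X\in B_j$ with $j\ge3$. The steps from the beginning of $B_{j-1}$ to $X$
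have a nonnegative sum. On $B_{j-1}$ we have $\psi\ge\kappa_j/4$, so
$s_x\le s(\om_x)-\kappa_j/C$ there. It follows that
\begin{equation}\label{conf}
\kappa_j\le C_1\big(\cG_{(j-1)}+\cG_{(j)}+\cZ+\kappa_1\big).
\end{equation}
The mirror image of this bound holds for $j\le-3$. Define
\[
\cB_k=\sum_j\kappa_j\cG_{(j)}\ind\{4C_1\cG_{(j)}\ge\kappa_j\}.
\]
If one of the two $\cG$ terms in \eqref{conf} is at least
$\kappa_j/(4C_1)$, then $\kappa_j^2\le C\cB_k$. Otherwise
$\kappa_j\le2C_1(\cZ+\kappa_1)$. Since $\kappa_J$ is of order one, we obtain
\begin{equation}\label{loc}
p_{x_-}+p_{x_+}\le C\,\tE\kappa_*^2\le C(\cB_k+J/l).
\end{equation}
The same argument gives \eqref{loc}, with the same $\cB_k$, if boundedly
many letters at the ends of the window are changed or removed.

In $\sum_k\cB_k$ each block position occurs once for each $j$. The sum over
$j$ is geometric, so by Lemma \ref{l:static}
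\begin{equation}\label{bad}
\E_t\sum_k\cB_k\le C\,\E_t\sum_x\cG_x^2\le C\big(H(t)+n/l\big).
\end{equation}

\medskip\noindent\emph{The action of $L^0$.}
The two bonds which cross the ends of the window contribute $O(\cB_k+J/l)$,
by Lemma \ref{l:walk}(e) and \eqref{loc}.

Exchanging the letters at an inner bond turns $(\alpha_x,\alpha_{x+1})$ into
$(\alpha_{x+1}-m_x,\alpha_x+m_x)$. Suppose $c_x\ge c_{x+1}$. Then either $x$
is a peak or the two signs agree. By Lemma \ref{l:walk}(b)--(d), the change
of $w$ is
\begin{equation}\label{change}
\begin{cases}
\ell_x+m_x(\vartheta_{x+1}-\vartheta_x)+O(m_x\eta_x+m_x^2),&x\ne k,\\
\ell_k+g(\om_k)-g(\om_{k+1})+O(1/l),&x=k.
\end{cases}
\end{equation}
Also $\partial_yw=\sum_x\psi'(x-y)\vartheta_x$. Except at the ends of the
blocks, $m_{x-1}=m_x=\psi'(x-y)$. Summing by parts, and using \eqref{m} and
Lemma \ref{l:walk}(c), we get
\begin{equation}\label{L0}
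L^0w+v\partial_yw=\phi_k[g]+\sum_xr_x\ell_x
+\tE\sum_x\psi'(x-y)\chi_x\se_x\Xi'_x+O(\cB_k+J/l).
\end{equation}
The function $\chi$ equals $\pm1$ between $k$ and $X$ and vanishes
elsewhere. So the last sum is at most
\[
C\sum_{j:\,\kappa_j\le\kappa_*}\kappa_j(\cG_{(j)}+\cZ+\kappa_j)
\le C(\cB_k+\kappa_*^2+\cZ^2)
\]
in absolute value. By \eqref{loc}, its tilted mean is $O(\cB_k+J/l)$.

At a peak, $r_x=\alpha_x-\alpha_{x+1}+m_x$. The $p_x$ at the peaks add up to
$1-p_{x_-}-p_{x_+}$. For small $|\tau|$ we have
$\log(1-\tau)\le-\tau-\tau^2/4$. Hence there is a constant $\delta>0$ with
\begin{equation}\label{gain}
\sgn(\gamma)\Big(\sum_xr_x\ell_x+1\Big)
\le-\delta|\gamma|\sum_{x_-<x<x_+}p_x^2+C(\cB_k+J/l).
\end{equation}

\medskip\noindent\emph{The action of $L-L^0$.}
The negative term in \eqref{gain} pays for the rest of the generator. By
\eqref{split}, $\pi'(Y_\Lambda w)=0$. Also $|Y_\Lambda w|\le C\osc w$, where
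$\osc$ is the oscillation over the $\Lambda$-class.

Suppose that $\Lambda$ lies in the window and does not contain the bond $k$.
Any two members of a class are joined by boundedly many adjacent exchanges.
Read each exchange in the direction in which $c_x\ge c_{x+1}$. By
\eqref{change} it changes $w$ by at most $C(p_x+m_x)$. Every $\om$ in the
class satisfies $\pi'f\le2f(\om)+C\var'\sqrt f$. So by Lemma \ref{l:dir},
\[
\E_t(\osc w)^2\le C\sum_x(\E_tp_x^2+m_x^2)+CD_\Lambda ,
\]
where the sum is over the bonds of $\Lambda$. A second use of Lemma
\ref{l:dir} gives
\begin{equation}\label{absorb}
|\E_tY_\Lambda w|\le\frac{\delta|\gamma|}2\sum_x(\E_tp_x^2+m_x^2)
+\frac C{|\gamma|}D_\Lambda .
\end{equation}
Each bond lies in at most two intervals $\Lambda$. Therefore \eqref{gain}
absorbs all the terms $p_x^2$.

If $\Lambda$ contains the bond $k$, then $\osc w\le C$ and
$|\E_tY_\Lambda w|\le CD_\Lambda^{1/2}$. If $\Lambda$ crosses an end of the
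window, delete the affected letters one by one. Lemma \ref{l:walk}(e) and
\eqref{loc} then give $|Y_\Lambda w|\le C(\cB_k+J/l)$. Combining these
bounds with \eqref{L0}--\eqref{absorb},
\begin{multline}\label{key}
\sgn(\gamma)\,\E_t\big(Lw+v\partial_yw-\phi_k[g]+1\big)\\
\le C\Big(\E_t\cB_k+\frac Jl+\sqrt R\sum_{|x-k|\le R}D_x
+\sum_{|x-k|\le2K}D_x^{1/2}\Big).
\end{multline}

\medskip\noindent\emph{Conclusion.}
When $y$ crosses $k$, the window loses its first letter and gains a new last
one. In addition, the site $k$ enters the sum in \eqref{defw}. Thus
\[
[w]_k=-g(\om_k)+O(\cB_{k-1}+\cB_k+J/l).
\]
Multiply \eqref{key} by $b\ge0$, integrate, and apply Lemma
\ref{l:transport}. Freezing $b$ and $z$ on each unit interval costs $O(1)$
in total. By \eqref{bad} and \eqref{apriori},
\begin{multline}\label{onesided}
-\sgn(\gamma)\int_0^t\E_{t'}\sum_kb\,\big(\phi_k[g]-1-vg(\om_k)\big)\,dt'\\
\le C\int_0^tH\,dt'
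+C\Big(\frac{nJ}l+R^{3/2}\ve^3+R\ve^2+\sqrt{n\ve^3}\Big).
\end{multline}
By \eqref{scales}, the right side is admissible.

Finally, $g=s+\frac\gamma2s^2+O(\gamma^2)$ and $(c-\rho(c))s=1+vs$. So
\[
\phi_k[g]-1-vg(\om_k)=\widehat\phi_k[s]
+\frac\gamma2\big(\phi_k[s^2]-vs(\om_k)^2\big)+O(1/l).
\]
The bracket has $\rho$-mean $\cov_\rho(c,s^2)-v\rho(s^2)=\rho(s)=0$. By
Lemma \ref{l:static}, its contribution at each time is at most
$C|\gamma|\sqrt{n(H+1)}\le C(H+n/l)$. The term $\widehat\phi_k[s]$ does not
depend on $\gamma$. Taking both signs of $\gamma$ in \eqref{onesided}
therefore proves Proposition \ref{p:main} in this case.

\subsection{Linearly degenerate modes}\label{ss:ld}

Suppose the constant in \eqref{eigen} is zero. Then $\xi^i$ is supported on
$\{c=z_0\}$. Let $h$ be the indicator of this set, and put
\[
z=\frac{\rho(\xi^i)}{\rho(h)},\qquad v=z_0-\rho(c),\qquad g=\xi^i-zh,\qquad
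R=\Big\lceil\frac{4l}{\pi(h)}\Big\rceil .
\]
Then $\rho(g)=0$ and $g=\xi^i+O(\ve)$. It suffices to estimate the integral
with $\widehat\phi_k[g]=\phi_k[g]-vg_k$.

For $k\le y<k+1$ let $n_x=h_{k+1}+\dots+h_x$, and define
\[
w=\sum_{x=k+1}^{k+R}\Big(1-\frac{n_x}l\Big)_+g_x,\qquad
A_k=\frac1l\sum_{x=k+2}^{k+R}\ind\{n_x-h_{k+1}\le l\}\,g_x .
\]
The weights are monotone in $x$, so \eqref{size} follows from
\eqref{apriori2}. With hats denoting centring under $\nu_t$ as before,
$|A_k|\le C(\cM^R_k\widehat g+l^{-1/2})$. Hence
\begin{equation}\label{A}
\E_t\sum_kA_k^2\le C\big(H(t)+n/l\big).
\end{equation}

An exchange under $L^0$ at an inner bond involves at most one letter with
$h=1$, so it leaves $w$ unchanged. On the event $n_{k+R}\ge2l$, the right
end of the window plays no role. Placing a letter $a$ in front of
$\om_{k+2},\om_{k+3},\dots$ then adds $g(a)-h(a)A_k+O(1/l)$ to the weighted
sum. On this event, therefore,
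\[
L^0w=\phi_k[g]-\phi_k[h]A_k+O(1/l),\qquad[w]_k=-g_k+h_kA_k+O(1/l).
\]
Off this event $\cM^R_k\widehat h\ge1/C$, while $A_k$, $[w]_k$ and the
change of $w$ under any local move are bounded. So the exceptional event
contributes an admissible error, by Lemma \ref{l:static}. This also covers
the operators $Y_\Lambda$ which cross the right end.

For $\Lambda$ inside the window, $\osc w\le C/l$. For $\Lambda$ containing
the bond $k$, $\osc w\le C$. By Lemma \ref{l:dir}, these operators
contribute $O(\sqrt{n\ve^3})$ in total.

Lemma \ref{l:transport} now shows that, up to an admissible error, the
required integral equals
\[
\int_0^t\E_s\sum_kW_kA_k\,ds,\qquad W_k=b(s,k)\big(\phi_k[h]-vh_k\big).
\]
The $\rho$-mean of $W_k$ is zero, since $\cov_\rho(c,h)=v\rho(h)$. We can
thus centre $W_k$ under $\nu_s$ at a total cost $O(1)$.

Let $k$ run over the sites of one parity in half of the ring. The function
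$W_k$ depends on $\om_k,\om_{k+1}$, and $A_k$ depends only on letters
further right. Integrating from left to right with Hoeffding's lemma gives
\[
\nu_s\Big(\exp\sum_k\big(\pm W_kA_k-CA_k^2\big)\Big)\le1 .
\]
Four such sets of sites cover the ring. By the entropy inequality and
\eqref{A},
\[
\Big|\E_s\sum_kW_kA_k\Big|\le C\big(H(s)+n/l\big).
\]
This completes the proof of Proposition \ref{p:main}, and of the Theorem.
\qed

\end{document}
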